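# Estimating network moments for patterns that are too rare to count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moments of a network model are normally estimated by counting patterns, which fails when the graph contains too few copies of them. For a general pattern on $p$ vertices, Bickel, Chen and Levina obtain $\sqrt n$-consistency when the average degree $\lambda_n$ is at least of order $n^{1-2/p}$, and for counts of cliques this cannot be relaxed. We show that the restriction is a defect of counting and not of the model. For bounded kernels we construct an estimate of any moment with error $O_P(n^{-1/2}+\lambda_n^{-1}\log\lambda_n)$. It is $\sqrt n$-consistent and asymptotically normal once $\lambda_n\gg n^{1/2}\log n$, whatever the pattern, even if the graph contains no copy of it. For bounded average degree, the term $\lambda_n^{-1}\log\lambda_n$ is optimal up to the logarithm. The estimate is not computationally efficient.

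## 1. Introduction

Much of the statistical analysis of networks rests on frequencies of small patterns, which are used to summarize a graph, compare graphs and fit models. Large networks tend to be sparse, and in a sparse graph a pattern with many edges is rare or absent. The corresponding feature of the model is still well defined, so one can ask how well it can be learned.

We work in the model of Bickel and Chen (2009). Vertices carry independent uniform variables $\xi_1,\dots,\xi_n$, and $i$ and $j$ are joined with probability $\rho_nw(\xi_i,\xi_j)$, where the kernel $w$ has integral one. The expected degree is $\lambda_n=(n-1)\rho_n$. The moment associated with a pattern $R$ is

$$\tilde Q(R)=\mathbb E\prod_{(a,b)\in R}w(\xi_a,\xi_b).\tag{1.1}$$

Theorem 1 of Bickel, Chen and Levina (2011), henceforth BCL, shows that rescaled counts are $\sqrt n$-consistent and asymptotically normal. For acyclic patterns this holds down to bounded degree. For a general pattern on $p$ vertices, part (c) of their theorem requires $\lambda_n\gtrsim n^{1-2/p}$, a condition that approaches the dense regime as $p$ grows.

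The theory of counts has since been refined by Zhang and Xia (2022) and, for dense graphs, by Bhattacharya, Chatterjee and Janson (2023). The most complete sparse result is that of Chatterjee, Chatterjee, Chakraborty and Bhattacharya (2025). Let $m(R)$ and $m_1(R)$ be the maxima, over subgraphs with $v$ vertices and $e$ edges, of $e/v$ and $e/(v-1)$. For bounded $w$ with $\tilde Q(R)>0$ and $\rho_n\to0$, they prove that the standardized count is asymptotically normal if $n\rho_n^{m(R)}\to\infty$, and that it is zero with probability tending to one if $n\rho_n^{m(R)}\to0$. They also show that edge noise overtakes the $n^{-1/2}$ fluctuation due to the $\xi_i$ when $n\rho_n^{m_1(R)}\to0$. The clique $K_p$ has $m_1=p/2$, so the BCL condition is sharp for counts.

A different route is to estimate the matrix of edge probabilities and plug it in. Borgs, Chayes, Cohn and Ganguly (2021) studied estimation in cut norm, and Klopp and Verzelen (2019) showed that the minimax relative error in that norm is of order $\lambda_n^{-1/2}$. With the counting lemma [Lovász (2012), Chapter 10], this gives the rate $n^{-1/2}+\lambda_n^{-1/2}$ for every moment of a bounded kernel. To our knowledge this is the best existing guarantee that does not depend on the pattern.

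In this paper we square that rate, up to a logarithm. The three approaches compare as follows.

| Estimate | Consistent if | $\sqrt n$-consistent if |
|---|---|---|
| Count of $K_p$ | $\lambda_n\gg n^{1-2/(p-1)}$ | $\lambda_n\gtrsim n^{1-2/p}$ |
| Cut norm plug-in, any $R$ | $\lambda_n\to\infty$ | $\lambda_n\asymp n$ |
| This paper, any $R$ | $\lambda_n\to\infty$ | $\lambda_n\gtrsim n^{1/2}\log n$ |

We fit a pilot matrix on half of the vertex pairs and correct its moment using only stars and triangles from the other half. Several ingredients are borrowed. The pilot is a minimum distance estimate, like that of Borgs et al. (2021). Splitting the edges of one graph is standard; see Abbe, Li and Sly (2023). Correcting a plug-in estimate by unbiased estimates of terms in its expansion is the method of higher-order influence functions [Robins, Li, Tchetgen Tchetgen and van der Vaart (2008); see also Chang and Kuchibhotla (2026)]. What is new is the distance defining the pilot, together with a counting lemma for that distance in which the error is quadratic.

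Section 2 constructs the estimate, states the main theorem and gives examples. The counting lemma is in Section 3, lower bounds are in Section 4, and Section 5 describes what remains open. All proofs are collected in the Appendix.

## 2. The asymptotic distribution of corrected moments

### 2.1. Notation and theory

Given $\xi=(\xi_1,\dots,\xi_n)$, the entries $A_{ij}$, $i<j$, of the adjacency matrix are independent Bernoulli variables with means

$$\Theta_{ij}=\rho_nw(\xi_i,\xi_j)\,I\big(w(\xi_i,\xi_j)\le\rho_n^{-1}\big),$$

and $A_{ii}=\Theta_{ii}=0$. Let $\mathcal W(M)$ be the class of symmetric kernels with $0\le w\le M$ and integral one, and let $\hat\rho_n=\binom n2^{-1}\sum_{i<j}A_{ij}$.

A pattern $R$ is a simple graph on $\{1,\dots,p\}$, identified with its set of $q\ge1$ edges. For $S\subset R$ and symmetric $n\times n$ matrices $F,G$, put

$$t_S(F,G)=\frac1{(n)_p}\sum_\varphi\ \prod_{e\in S}F_{\varphi(e)}\prod_{e\in R\setminus S}G_{\varphi(e)},\qquad t(F)=t_R(F,F).$$

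The sum runs over the $(n)_p$ injections $\varphi$ of $\{1,\dots,p\}$ into $[n]=\{1,\dots,n\}$.

Norms and products are normalized: $\|f\|^2=n^{-1}\sum_xf(x)^2$ for vectors, $\langle F,G\rangle=n^{-2}\sum_{x,y}F(x,y)G(x,y)$ and $\|F\|^2=\langle F,F\rangle$ for matrices, and $(Fg)(x)=n^{-1}\sum_yF(x,y)g(y)$. For vectors, $fg$ is the entrywise product and $(f\otimes g)(x,y)=f(x)g(y)$.

**Definition 1 (Test spaces).** The *test space of order $m$* generated by vectors $a_i,b_i,c_i,d_i\in\{-1,1\}^n$, $1\le i\le m$, is the linear span of the matrices

$$(a_ib_j)\otimes(c_id_j),\qquad (a_ib_i)\otimes f,\qquad f\otimes(c_id_i),\qquad 1\le i,j\le m,\ f\in\mathbb R^n .$$

Suppose first that a number $\theta\le1$ with $\max\Theta_{ij}\le\theta$ is given, and write $\mu=n\theta$. The estimate is built in three steps.

*Splitting.* Draw independent fair coins $\varepsilon_{ij}=\varepsilon_{ji}\in\{0,1\}$ and set

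$$A'_{ij}=\varepsilon_{ij}A_{ij}/\theta,\qquad A''_{ij}=(1-\varepsilon_{ij})A_{ij}/\theta .$$

*Pilot.* In each test space $V$ of order $m\le n$, fix a $\frac12$-net of the unit sphere with at most $5^{\dim V}$ points. In each point of each net, replace by zero the entries that exceed $\sqrt{\mu/m}$ in absolute value. Call the resulting set of matrices $\mathcal F_m$, and define the seminorm

$$D(N)=\max_{m\le n}\ \max_{F\in\mathcal F_m}\sqrt{\mu/m}\,|\langle N,F\rangle| .$$

Let $\hat W$ minimize $D(A'-\hat W)$ over symmetric matrices with zero diagonal and entries in $[0,1]$, with ties broken by a fixed rule.

*Correction.* Let $\mathcal I$ be the family of sets $S\subset R$ that do not contain two vertex-disjoint edges. Its members are the empty set, stars (including single edges) and triangles. Put

$$\hat t_\theta(R)=(2\theta)^q\sum_{S\in\mathcal I}t_S(A''-\hat W,\hat W).\tag{2.1}$$

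Our first result holds for an arbitrary matrix of edge probabilities.

**Proposition 1.** *Let $\Theta$ be a fixed symmetric matrix with zero diagonal and entries in $[0,\theta]$, where $\theta\le1$, $\mu=n\theta\ge2$ and $n\ge p$. Then, with $C_R$ depending only on $R$,*

$$\mathbb E\,|\hat t_\theta(R)-t(\Theta)|\le C_R\,\theta^q\,\frac{\log\mu}{\mu}.$$

To estimate (1.1) without knowing $\rho_n$, set

$$\hat\theta=\min\big\{1,2^{\lceil\log_2(2M\hat\rho_n)\rceil}\big\},\qquad Q^*(R)=\hat\rho_n^{-q}\,\hat t_{\hat\theta}(R),$$

with $Q^*(R)=0$ if the graph is empty. Let $\tilde Q_a(R\mid u)$ be the expectation (1.1) conditional on $\xi_a=u$, let $\tau(u)=\int_0^1w(u,v)\,dv$, and put

$$\psi_R(u)=\sum_{a=1}^p\big(\tilde Q_a(R\mid u)-\tilde Q(R)\big)-2q\,\tilde Q(R)\big(\tau(u)-1\big).$$

**Theorem 1.**

(a) *For every pattern $R$, $M\ge1$ and $\delta>0$ there are $C$ and $n_0$, depending only on $R,M,\delta$, such that if $n\ge n_0$, $\lambda_n\ge2$ and $M\rho_n\le1$, then*

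$$\sup_{w\in\mathcal W(M)}\mathbb P\Big(|Q^*(R)-\tilde Q(R)|>C\Big(\frac1{\sqrt n}+\frac{\log\lambda_n}{\lambda_n}\Big)\Big)\le\delta .$$

(b) *Let $w\in\mathcal W(M)$, $M\rho_n\le1$ and $\lambda_n/(n^{1/2}\log n)\to\infty$. For any patterns $R_1,\dots,R_k$,*

$$\sqrt n\,\big(Q^*(R_j)-\tilde Q(R_j)\big)_{j\le k}\Rightarrow\mathcal N(0,\Sigma),\qquad\Sigma_{jl}=\mathbb E\,\psi_{R_j}(\xi_1)\psi_{R_l}(\xi_1).\tag{2.2}$$

(c) *Let $0<\eta\le1/4$ and $n^{1/2+\eta}\le\lambda_n\le n^{1-\eta}$, and let each $R_j$ have at most $\bar q$ edges. If $\iint w^{4\bar q/\eta}<\infty$, then (2.2) holds for the estimates computed with $M=n^{\eta/(2\bar q)}$, even if $w$ is unbounded.*

#### Remarks

(1) The covariance $\Sigma$ is the one obtained by evaluating the moments and the normalization on the unobserved values $w(\xi_i,\xi_j)$. To first order, nothing is lost by seeing only a sparse graph.

(2) The entries of $\Sigma$ are polynomials in moments, because $\mathbb E\,\tilde Q_a(R\mid\xi_1)\tilde Q_b(R'\mid\xi_1)$ is the moment of the pattern formed by gluing $a$ to $b$. In the setting of (b), part (a) therefore gives a consistent estimate of $\Sigma$, and hence confidence intervals when $\Sigma_{jj}>0$.

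(3) Induced patterns are covered as well. For bounded $w$, inclusion–exclusion expresses the rescaled induced moment of BCL as $\tilde P(R)=\sum_S(-\rho_n)^{|S|-q}\tilde Q(S)$, summed over $S\supset R$ on the same vertices. Substitute $\hat\rho_n$ and $Q^*(S)$. If $\rho_n\to0$ in (b), the terms with $S\ne R$ contribute errors $O_P(\rho_nn^{-1/2})$, so the limit (2.2) is unchanged.

(4) Part (c) asks more integrability of $w$ than BCL do. In exchange, the exponent $1-2/p$ is replaced by any exponent above $1/2$.

### 2.2. Examples

For $R=K_4$, the sum in (2.1) has the plug-in term, six single edges, twelve 2-stars, four 3-stars and four triangles. When $\lambda_n\ll n^{1/3}$, the graph contains no $K_4$ with probability tending to one. The error of $Q^*(K_4)$ in that range is $O_P(\log\lambda_n/\lambda_n)$.

For $R=K_{10}$, the count vanishes when $\lambda_n\ll n^{7/9}$ and reaches the rate $\sqrt n$ only at $\lambda_n\asymp n^{4/5}$. Theorem 1 gives that rate, with a normal limit, already at $\lambda_n=n^{0.51}$. More generally, it lowers the degree needed for $\sqrt n$-consistency by a power of $n$ for every pattern with $m_1(R)>2$.

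If $R$ is a star or a triangle, every subset of $R$ lies in $\mathcal I$. The pilot then cancels, and (2.1) is a count in the second half of the data. For patterns like these, and for the acyclic patterns used by BCL to fit block models, ordinary counts remain preferable.

## 3. A counting lemma for two disjoint edges

Each term left out of (2.1) carries the residual of the pilot on two disjoint edges. The property of the residual that makes these terms small is the following.

**Definition 2 (Flat matrices).** A matrix $\Delta$ with entries in $[-1,1]$ is *$\nu$-flat* if $\|\Pi_V\Delta\|^2\le\nu^2m$ for every $m\ge1$ and every test space $V$ of order $m$. Here $\Pi_V$ is the orthogonal projection onto $V$.

**Theorem 2.** *Let $\Delta_1,\Delta_2$ be $\nu$-flat, $0<\nu\le1/2$, and let $a,b,c,d$ be any $n\times n$ matrices with entries in $[-1,1]$. Then*

$$\Big|\frac1{n^4}\sum_{x,y,z,u}\Delta_1(x,y)\Delta_2(z,u)\,a(x,z)\,b(x,u)\,c(y,z)\,d(y,u)\Big|\le\big(20\lceil\log_2\nu^{-2}\rceil+2\big)\nu^2 .\tag{3.1}$$

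The usual counting lemma uses one of the two small factors and gives a bound of order $\nu$. The difficulty in using both is that $a,b,c,d$ couple the two edges in an arbitrary way.

No such bound holds for the operator norm or the cut norm. Index the vertices by $\mathbb F_2^{2k}$, let $\zeta(x)=\sum_ix_{2i-1}x_{2i}$, and take all six matrices equal to $(-1)^{\zeta(x+y)}$. This matrix has normalized operator norm $n^{-1/2}$. The product in (3.1) is $(-1)^{\zeta(x+y+z+u)}$, whose average is again $n^{-1/2}$.

The proof of Theorem 2 combines Maurey's sampling argument [Pisier (1981)] with a telescoping sum over dyadic scales.

## 4. Moments and indistinguishable models

We now bound the accuracy of arbitrary, possibly randomized, estimates $\hat Q$, even when $\rho_n$ is known. The *bowtie* is the pattern made of two triangles with one common vertex.

**Theorem 3.**

(a) *Suppose $R$ contains a cycle of length $\ell$, $\lambda_n\ge1$ and $\rho_n\le1/2$. Then*

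$$\inf_{\hat Q}\sup_{w\in\mathcal W(2)}\mathbb P\Big(|\hat Q-\tilde Q(R)|\ge\tfrac12(16\lambda_n)^{-\ell/2}\Big)\ge\frac25 .$$

(b) *Let $R$ be the bowtie. There is an absolute constant $c>0$ such that for every fixed $\lambda\ge1$, with $\lambda_n=\lambda$,*

$$\liminf_{n\to\infty}\ \inf_{\hat Q}\sup_{w\in\mathcal W(2)}\mathbb P\Big(|\hat Q-\tilde Q(R)|\ge\frac c\lambda\Big)\ge\frac12 .$$

Part (a) is the familiar two-block second moment calculation [Mossel, Neeman and Sly (2015)], included for comparison. It shows that uniform consistency for a pattern with a cycle requires $\lambda_n\to\infty$.

Part (b) and Theorem 1(a) together place the minimax error for the bowtie at bounded degree between $c/\lambda$ and $C\log\lambda/\lambda$. Thus the power of $\lambda_n$ in Theorem 1(a) cannot be improved in a bound that holds for all patterns and degrees.

The proof of (b) compares two kernels with the same spectrum. They are built from a high-dimensional geometric kernel, in the spirit of Bubeck, Ding, Eldan and Rácz (2016). We use the conditional second moment method as applied to block models by Banks, Moore, Neeman and Netrapalli (2016).

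## 5. Discussion

### 5.1. The exact threshold

Let $\alpha^*$ be the infimum of the exponents $\alpha$ for which every moment can be estimated at rate $\sqrt n$, uniformly over $\mathcal W(2)$, when $\lambda_n=n^\alpha$. The results reviewed in Section 1 give only $\alpha^*\le1$. Theorems 1 and 3(a) give

$$1/3\le\alpha^*\le1/2 .$$

We have not determined $\alpha^*$. In particular, Theorem 3(b) concerns bounded degree and does not show that $1/2$ is sharp. We also do not know whether the logarithm in Theorem 1 is needed.

### 5.2. Computation

The pilot solves a linear program with exponentially many constraints, so Theorem 1 describes what the data contain and is not a practical algorithm. The example in Section 3 shows that control of the residual in operator norm alone would not suffice for our argument. Whether a polynomial-time estimate can attain the same rate is open.

## Appendix: Lemmas and proofs

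In the setting of Proposition 1, define

$$W_{ij}=(1-\varepsilon_{ij})\Theta_{ij}/\theta\in[0,1],\qquad\Delta=W-\hat W .$$

**Lemma 1.** *With probability at least $1-4e^{-n}$, the matrix $\Delta$ is $\nu$-flat with $\nu=50/\sqrt\mu$.*

**Proof.** The matrix $N=A'-W$ is symmetric with zero diagonal. Over the joint randomness of $A$ and $\varepsilon$, its entries above the diagonal are independent and centered, with $|N_{ij}|\le1/\theta$ and $\mathbb EN_{ij}^2\le1/\theta$.

For $m\le n$ there are at most $2^{4mn}$ test spaces of order $m$, each of dimension at most $m^2+2mn\le3mn$. Hence $|\mathcal F_m|\le2^{4mn}5^{3mn}\le e^{8mn}$.

For $F\in\mathcal F_m$, write

$$\langle N,F\rangle=n^{-2}\sum_{i<j}N_{ij}(F_{ij}+F_{ji}).$$

The variance is at most $v=2/(n\mu)$, and each summand is at most $b=2\sqrt{\mu/m}/(n\mu)$ in absolute value. By Bernstein's inequality, $|\langle N,F\rangle|\le\sqrt{2vs}+bs/3$ with probability at least $1-2e^{-s}$. For $s=9mn$, this bound equals $12\sqrt{m/\mu}$.

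A union bound gives $D(N)\le12$ outside an event of probability $\sum_m2e^{-mn}\le4e^{-n}$. Since $W$ is a candidate in the minimization defining $\hat W$, we then have $D(\Delta)\le24$.

Let $F_0$ be a point of the net of a test space $V$ of order $m\le n$, and let $F$ be its truncation. The entries of $\Delta$ lie in $[-1,1]$, so

$$|\langle\Delta,F_0-F\rangle|\le\sqrt{m/\mu}\,\|F_0\|^2=\sqrt{m/\mu}.$$

Thus $|\langle\Delta,F_0\rangle|\le25\sqrt{m/\mu}$, and the net property gives $\|\Pi_V\Delta\|\le50\sqrt{m/\mu}$. For $m>n\ge\mu$, the same inequality follows from $\|\Delta\|\le1$. ∎

**Proof of Proposition 1.** Constants $C$ depend only on $R$. We use $2\le\mu\le n$ throughout.

*The splitting.* We have $\mathbb E\,t(W)=(2\theta)^{-q}t(\Theta)$. The terms of $t(W)$ lie in $[0,1]$, and two of them are independent unless the two injections share at least two image vertices. This happens for a fraction at most $C/n^2$ of pairs, so

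$$\mathbb E\,|t(W)-(2\theta)^{-q}t(\Theta)|\le C/n .\tag{A.1}$$

*The expansion.* Put $Z=A''-W$, so that $A''-\hat W=\Delta+Z$. Since $t(W)=\sum_{S\subset R}t_S(\Delta,\hat W)$,

$$(2\theta)^{-q}\hat t_\theta(R)-t(W)=\sum_{S\in\mathcal I}\ \sum_{\emptyset\ne S'\subset S}N_{S,S'}-\sum_{S\notin\mathcal I}t_S(\Delta,\hat W).\tag{A.2}$$

Here $N_{S,S'}$ is the average over injections of the product with $Z$ on $S'$, $\Delta$ on $S\setminus S'$ and $\hat W$ on $R\setminus S$.

*The noise.* Condition on $(\varepsilon,A')$, which fixes $\Delta$ and $\hat W$. The $Z_{ij}$, $i<j$, are then independent and centered, with variance at most $1/\theta$.

Let $S'$ have $k$ edges spanning $v$ vertices. Two injections contribute to $\mathbb EN_{S,S'}^2$ only if they map $S'$ to the same set of pairs. This occurs for a fraction at most $\binom nv^{-1}$ of pairs of injections, so

$$\mathbb EN_{S,S'}^2\le Cn^{-v}\theta^{-k}.$$

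The set $S'$ is a star or a triangle, for which the right side is $Cn^{-1}\mu^{-k}$ or $C\mu^{-3}$. In both cases $\mathbb E|N_{S,S'}|\le C/\mu$.

*The bias.* Let $S\notin\mathcal I$ and choose two disjoint edges in $S$. Averaging over all maps in place of injections changes $t_S(\Delta,\hat W)$ by at most $C/n$. Call the images of the two chosen edges $(x,y)$ and $(z,u)$, and fix the images of the other $p-4$ vertices.

The remaining average has the form (3.1) with $\Delta_1=\Delta_2=\Delta$. Indeed, each of the four crossing pairs carries $\Delta$, $\hat W$ or the all-ones matrix. Every other factor is bounded by one and depends on at most one of $x,y,z,u$, so it can be absorbed into $a$ or $d$.

If $\mu\ge10^4$, Lemma 1 and Theorem 2 give

$$\mathbb E|t_S(\Delta,\hat W)|\le C\big(n^{-1}+\mu^{-1}\log\mu+e^{-n}\big)\le C\mu^{-1}\log\mu .$$

If $\mu<10^4$, the same bound follows from $|t_S(\Delta,\hat W)|\le1$. Combining these estimates with (A.1) and (A.2) proves the proposition. ∎

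**Proof of Theorem 1.** Write $\rho=\rho_n$ and $\lambda=\lambda_n$. Let $U_n(R)$ be the average of $\prod_{(a,b)\in R}w(\xi_{\varphi(a)},\xi_{\varphi(b)})$ over injections $\varphi$, and let $\bar U_n$ be the same statistic for a single edge.

(a) Here $t(\Theta)=\rho^qU_n(R)$. Computing the variance conditionally on $\xi$ gives

$$\mathbb E(\hat\rho_n/\rho-\bar U_n)^2\le2/(n\lambda).\tag{A.3}$$

The standard variance bound for $U$-statistics gives

$$\mathbb E\big(U_n(R)-\tilde Q(R)\big)^2\le pM^{2q}/n,\qquad\mathbb E(\bar U_n-1)^2\le2M^2/n .\tag{A.4}$$

Hence the event $\mathcal E=\{|\hat\rho_n/\rho-1|\le1/2\}$ has probability at least $1-C_M/n$.

On $\mathcal E$, the value $\hat\theta$ belongs to a deterministic set of at most three numbers $\theta\le1$, all in $[M\rho,6M\rho]$. Each satisfies $\max\Theta_{ij}\le\theta$ and $n\theta\ge\lambda\ge2$. Apply Proposition 1 conditionally on $\xi$ to each of them and add the bounds. This gives

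$$\mathbb E\big[\,|\rho^{-q}\hat t_{\hat\theta}(R)-U_n(R)|\,I(\mathcal E)\mid\xi\big]\le C'_R\,M^q\,\frac{\log\lambda}{\lambda},\tag{A.5}$$

where $C_R'$ depends only on $R$. Since $Q^*(R)=(\hat\rho_n/\rho)^{-q}\rho^{-q}\hat t_{\hat\theta}(R)$, part (a) follows from (A.3)–(A.5) and Markov's inequality.

(b) The right side of (A.5) is now $o(n^{-1/2})$. Together with (A.3), this yields

$$Q^*(R)=U_n(R)/\bar U_n^{\,q}+o_P(n^{-1/2}).\tag{A.6}$$

The Hoeffding projection of a $U$-statistic with square integrable kernel [Serfling (1980), Chapter 5] gives

$$U_n(R)-\tilde Q(R)=\frac1n\sum_{i=1}^n\sum_{a=1}^p\big(\tilde Q_a(R\mid\xi_i)-\tilde Q(R)\big)+O_P(n^{-1}).$$

In particular, $\bar U_n-1=\frac2n\sum_i(\tau(\xi_i)-1)+O_P(n^{-1})$. Therefore

$$Q^*(R)-\tilde Q(R)=n^{-1}\sum_i\psi_R(\xi_i)+o_P(n^{-1/2}),$$

and (2.2) follows from the multivariate central limit theorem.

(c) Let $M_n=n^{\eta/(2\bar q)}$ and $s=4\bar q/\eta$, so that $M_n^s=n^2$ and $M_n\rho\le1$ for large $n$. Then

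$$\mathbb P\Big(\max_{i<j}w(\xi_i,\xi_j)>M_n\Big)\le\iint w^sI(w>M_n)\to0 .$$

On the complementary event, which depends only on $\xi$, we have $\Theta_{ij}=\rho w(\xi_i,\xi_j)\le M_n\rho$. The bounds (A.3) and (A.5) remain valid when restricted to this event, with $M=M_n$. Also $\mathbb P(\mathcal E)\to1$, because $\bar U_n\to1$ in probability.

The right side of (A.5) is $O(n^{-1/2-\eta/2}\log n)$, so (A.6) holds. Since $s\ge2\bar q$, Hölder's inequality shows that the kernels of the $U$-statistics are square integrable. The proof ends as in (b). ∎

**Proof of Theorem 2.** The sum in (3.1) is linear in each of $a,b,c,d$, so we may assume that their entries are $\pm1$. Write $\mathrm E_z$, $\mathrm E_{z,u}$ and so on for uniform averages over $[n]$. Put

$$\Phi_{zu}(x,y)=a(x,z)b(x,u)c(y,z)d(y,u),\qquad TY=\mathrm E_{z,u}\,Y(z,u)\Phi_{zu},\qquad B(X,Y)=\langle X,TY\rangle .$$

We must bound $B(\Delta_1,\Delta_2)$. Note that $|B(X,Y)|\le\|X\|\,\|Y\|$.

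Let $x_i,y_i,z_i,u_i$, $i\ge1$, be independent and uniform on $[n]$. Define two sequences of test spaces, listing generators in the order of Definition 1:

- $V_m$ is generated by $a(\cdot,z_i),\ b(\cdot,u_i),\ c(\cdot,z_i),\ d(\cdot,u_i)$ for $i\le m$;
- $V_m'$ is generated by $a(x_i,\cdot),\ c(y_i,\cdot),\ b(x_i,\cdot),\ d(y_i,\cdot)$ for $i\le m$.

Both sequences increase, and they are independent of each other. Denote the projections by $\Pi_m$ and $\Pi_m'$. Exchanging $(x,y)$ with $(z,u)$, and $(a,b,c,d)$ with $(a^T,c^T,b^T,d^T)$, exchanges the two sequences and the two arguments of $B$. Each estimate below therefore has a mirror image.

*Step 1: sampling.* Define the sign vectors $f_{xy}=a(x,\cdot)c(y,\cdot)$ and $g_{xy}=b(x,\cdot)d(y,\cdot)$, and let

$$\kappa(Y)=\mathrm E_{x,y}\big(\|Yg_{xy}\|^2+\|Y^Tf_{xy}\|^2\big).$$

We claim that for every fixed matrix $Y$,

$$\mathbb E\|(I-\Pi_m)TY\|^2\le\frac{\kappa(Y)}m+\frac{\|Y\|^2}{m^2}.\tag{A.7}$$

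The matrix $F=m^{-2}\sum_{i,j\le m}Y(z_i,u_j)\Phi_{z_iu_j}$ lies in $V_m$ and has mean $TY$. Its $(x,y)$ entry is $m^{-2}\sum_{i,j}k(z_i,u_j)$, where $k(z,u)=Y(z,u)f_{xy}(z)g_{xy}(u)$. Two summands are independent unless they share $i$ or $j$, so

$$\operatorname{Var}F(x,y)\le\frac{\mathrm E_z(\mathrm E_uk)^2+\mathrm E_u(\mathrm E_zk)^2}m+\frac{\mathrm E_{z,u}k^2}{m^2}=\frac{\|Yg_{xy}\|^2+\|Y^Tf_{xy}\|^2}m+\frac{\|Y\|^2}{m^2}.$$

Averaging over $(x,y)$ and using $\|(I-\Pi_m)TY\|\le\|TY-F\|$ proves (A.7).

*Step 2: choice of scales.* Let $J=\lceil\log_2\nu^{-2}\rceil$ and

$$\gamma_m=\mathbb E\|\Pi_m\Delta_1\|^2+\mathbb E\|\Pi_m'\Delta_2\|^2 .$$

Both summands increase with $m$, and $\gamma_m\le2\nu^2m$ by flatness. The $2^j$ increments $\gamma_{m+1}-\gamma_m$ with $2^j\le m<2^{j+1}$ sum to at most $4\nu^22^j$. For each $0\le j<J$, we can therefore choose a nonrandom $m_j\in[2^j,2^{j+1})$ such that

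$$\gamma_{m_j+1}-\gamma_{m_j}\le4\nu^2 .\tag{A.8}$$

Set $X_j=\Pi_{m_j}\Delta_1$ and $Y_j=\Pi'_{m_j}\Delta_2$ for $j<J$, and set $X_J=\Delta_1$, $Y_J=\Delta_2$. By flatness, and because $2^J\nu^2\ge1$,

$$\|X_j\|^2\le2^{j+1}\nu^2,\qquad\|Y_j\|^2\le2^{j+1}\nu^2,\qquad0\le j\le J.\tag{A.9}$$

*Step 3: control of $\kappa$.* We show that

$$\mathbb E\,\kappa(Y_j)\le20\nu^2,\qquad0\le j\le J.\tag{A.10}$$

For any sign vector $g$, the space $\mathbb R^n\otimes g$ is contained in a test space of order one, and the projection of $\Delta_2$ onto it is $(\Delta_2g)\otimes g$. Hence $\|\Delta_2g\|\le\nu$. Likewise $\|\Delta_2^Tf\|\le\nu$ for any sign vector $f$. This settles $j=J$.

For $j<J$, let $m=m_j$, $g=g_{x_{m+1}y_{m+1}}$ and $Y^+=\Pi'_{m+1}\Delta_2$. Since $\mathbb R^n\otimes g\subset V'_{m+1}$, we have $Y^+g=\Delta_2g$. Consequently

$$\|Y_jg\|\le\nu+\|Y^+-Y_j\| .$$

By Pythagoras' theorem and (A.8), $\mathbb E\|Y^+-Y_j\|^2\le4\nu^2$. The pair $(x_{m+1},y_{m+1})$ is uniform and independent of $Y_j$, so

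$$\mathbb E\,\mathrm E_{x,y}\|Y_jg_{xy}\|^2=\mathbb E\|Y_jg\|^2\le2\nu^2+8\nu^2 .$$

The other half of $\kappa$ is treated in the same way, using $f_{x_{m+1}y_{m+1}}\otimes\mathbb R^n\subset V'_{m+1}$. This proves (A.10).

*Step 4: telescoping.* We have

$$B(\Delta_1,\Delta_2)=B(X_0,Y_0)+\sum_{j=1}^J\big[B(X_j-X_{j-1},Y_j)+B(X_{j-1},Y_j-Y_{j-1})\big],$$

and $|B(X_0,Y_0)|\le2\nu^2$ by (A.9). The matrix $X_j-X_{j-1}$ is orthogonal to $V_{m_{j-1}}$ and has norm at most $\|X_j\|$. Thus

$$|B(X_j-X_{j-1},Y_j)|\le\|X_j\|\,\|(I-\Pi_{m_{j-1}})TY_j\| .$$

Because $Y_j$ is independent of the $(z_i,u_i)$, we may apply (A.7) conditionally on $Y_j$. With (A.9) and (A.10), this gives

$$\mathbb E|B(X_j-X_{j-1},Y_j)|\le\Big[2^{j+1}\nu^2\Big(\frac{20\nu^2}{2^{j-1}}+\frac{2^{j+1}\nu^2}{4^{j-1}}\Big)\Big]^{1/2}=\sqrt{96}\,\nu^2\le10\nu^2 .$$

The mirror image of this argument bounds $\mathbb E|B(X_{j-1},Y_j-Y_{j-1})|$ by $10\nu^2$. Since $B(\Delta_1,\Delta_2)$ is not random, summing over $j$ proves (3.1). ∎

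**Proof of Theorem 3.** We use the two-point method. Suppose two kernels have moments at least $2s$ apart and graph laws within total variation distance $v$. Then, under one of them, any estimate errs by at least $s$ with probability at least $(1-v)/2$.

Our kernels have the form $1+\Delta$ on a finite probability space of types $(\mathcal S,\pi)$, realized as step functions on $[0,1]^2$. Let $\mathbb E_*$ denote expectation under the Erdős–Rényi law with edge probability $\rho=\rho_n$, and put $r=\rho/(1-\rho)$. Given types $\sigma=(\sigma_1,\dots,\sigma_n)$, the likelihood ratio with respect to that law is

$$L_\Delta(\sigma)=\prod_{i<j}\Big(1+\Delta(\sigma_i,\sigma_j)\frac{A_{ij}-\rho}{1-\rho}\Big).$$

By independence of the edges,

$$\mathbb E_*L_\Delta(\sigma)L_{\Delta'}(\sigma')=\prod_{i<j}\big(1+r\Delta(\sigma_i,\sigma_j)\Delta'(\sigma_i',\sigma_j')\big).\tag{A.11}$$

(a) Take uniform signs as types and $\Delta(s,t)=\beta st$, with $\beta^2=1/(16\lambda_n)$. Compare this kernel with $w\equiv1$. Its moment is the sum of $\beta^{|S|}$ over the sets $S\subset R$ in which all degrees are even, so it is at least $1+\beta^\ell$.

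Let $s_i$ be independent uniform signs and $Z$ a standard normal variable. Since $nr\beta^2\le1/4$, (A.11) bounds the second moment of the likelihood ratio by

$$\mathbb E\exp\Big(\frac{r\beta^2}2\Big(\sum_is_i\Big)^2\Big)=\mathbb E\cosh^n(\sqrt r\beta Z)\le(1-nr\beta^2)^{-1/2}\le\sqrt{4/3}.$$

The total variation distance is therefore at most $\frac12(\sqrt{4/3}-1)^{1/2}<1/5$.

(b) *Step 1: the kernels.* For a pattern $S$ and a signed kernel $g$, write $\mathrm t(S,g)$ for the expectation (1.1) with $g$ in place of $w$. Give $\mathbb R^d$ the standard Gaussian measure, and let $g_0(x,y)=\sin G$, where $G=x\cdot y/\sqrt d$. Integrating out one vertex of the triangle gives

$$\sqrt d\;\mathrm t(K_3,g_0)=\mathbb E\Big[\sin G\cdot\sqrt d\,\sinh(G/\sqrt d)\,e^{-(|x|^2+|y|^2)/(2d)}\Big].$$

The integrand is at most $|G|$ in absolute value, and $\mathbb EG^2=1$. As $d\to\infty$, the expectation therefore tends to $e^{-1}\mathbb E[Z\sin Z]=e^{-3/2}>1/5$. Choose an absolute constant $d_0$ such that it exceeds $1/5$ for all $d\ge d_0$, and fix $d=\max(d_0,\lceil10\lambda\rceil)$.

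Partition $\mathbb R^d$, up to a null set, into finitely many cells of positive measure that are permuted by $x\mapsto-x$. Let $g$ be the average of $g_0$ over products of cells. It is symmetric, odd in each argument and bounded by one. Take the partition fine enough that $\mathrm t(K_3,g)\ge1/(5\sqrt d)$.

A type is a cell together with an independent uniform sign. Define

$$\Delta_k\big((x,s),(y,t)\big)=g(x,y)\,h_k(s,t),\qquad h_0=\frac{1-st}2,\quad h_1=\frac{s+t}2 .$$

The rows of $\Delta_k$ integrate to zero, so $w_k=1+\Delta_k\in\mathcal W(2)$. As operators, $h_0$ and $h_1$ both have eigenvalues $\pm1/2$. Hence $\Delta_0$ and $\Delta_1$ have the same nonzero eigenvalues $\alpha_1,\alpha_2,\dots$, counted with multiplicity.

Expand the bowtie moment of $w_k$ over subsets of $R$. A subset with a vertex of odd degree contributes zero, because $g$ is odd. The two triangles contribute zero, because $\mathrm t(K_3,h_k)=0$. For the whole bowtie, $\mathrm t(R,h_0)=0$ and $\mathrm t(R,h_1)=1/16$. The Cauchy–Schwarz inequality at the central vertex gives $\mathrm t(R,g)\ge\mathrm t(K_3,g)^2$.

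The two moments thus differ by at least $1/(400d)$, and $d\le(d_0+11)\lambda$. It remains to show that the total variation distance tends to zero as $n\to\infty$.

*Step 2: an entropy inequality.* For every probability vector $\omega$ on $\mathcal S$,

$$\sum_{\sigma'}\pi(\sigma')\Big(\sum_\sigma\Delta_k(\sigma,\sigma')\omega(\sigma)\Big)^2\le\frac2d\,\mathrm{KL}(\omega\,\|\,\pi).\tag{A.12}$$

To prove this, take $f$ of norm one in $L_2(\pi)$ and put

$$\phi(x,s)=\mathbb E_{y,t}\big[f(y,t)g_0(x,y)h_k(s,t)\big].$$

For fixed $s$, this function is odd in $x$. Its derivative along a unit vector $e$ is at most $d^{-1/2}\,\mathbb E|f(y,t)\,e\cdot y|\le d^{-1/2}$ in absolute value. A centered $L$-Lipschitz function of a standard Gaussian vector has moment generating function at most $e^{L^2z^2/2}$ [Boucheron, Lugosi and Massart (2013), Theorem 5.5]. Hence $\mathbb Ee^{z\phi}\le e^{z^2/(2d)}$ for all real $z$.

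By Jensen's inequality, the same bound holds for the cell average of $\phi$, which is $\bar\phi(\sigma)=\sum_{\sigma'}\Delta_k(\sigma,\sigma')f(\sigma')\pi(\sigma')$. The variational formula for relative entropy then gives

$$z\sum_\sigma\bar\phi(\sigma)\omega(\sigma)\le\mathrm{KL}(\omega\,\|\,\pi)+z^2/(2d).$$

Optimizing over $z$ and $f$ yields (A.12).

Now let $\omega$ be a law on $\mathcal S^2$ whose two marginals are at most $2\pi$ pointwise. Let $(\sigma_1,\sigma_1')$ and $(\sigma_2,\sigma_2')$ be independent with law $\omega$. We claim that for $k,l\in\{0,1\}$,

$$\big|\mathbb E\,\Delta_k(\sigma_1,\sigma_2)\Delta_l(\sigma_1',\sigma_2')\big|\le\frac4d\,\mathrm{KL}(\omega\,\|\,\pi\otimes\pi).\tag{A.13}$$

Given $(\sigma_1',\sigma_2)$, the two factors are independent. The conditional mean of the first is $\sum_\sigma\Delta_k(\sigma,\sigma_2)\omega(\sigma\mid\sigma_1')$. By (A.12), the bound on the law of $\sigma_2$, and the chain rule, its second moment is at most

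$$\frac4d\,\mathbb E\,\mathrm{KL}\big(\omega(\cdot\mid\sigma_1')\,\|\,\pi\big)\le\frac4d\,\mathrm{KL}(\omega\,\|\,\pi\otimes\pi).$$

The same holds for the second factor, and Cauchy–Schwarz gives (A.13).

*Step 3: the second moment.* Let $\Omega$ be the set of $\sigma\in\mathcal S^n$ whose empirical distribution is at most $2\pi$ pointwise. Since $\mathcal S$ is fixed and finite, $\mathbb P(\Omega)\to1$. Put

$$\bar L_k=\mathbb E_\sigma\big[I(\sigma\in\Omega)L_{\Delta_k}(\sigma)\big].$$

The $L_1$ distance from $\bar L_k$ to the full likelihood ratio is $\mathbb P(\Omega^c)$. So it suffices to prove $\mathbb E_*(\bar L_0-\bar L_1)^2\to0$.

Let $\sigma,\sigma'$ be independent type vectors and $\kappa_{ij}=\Delta_k(\sigma_i,\sigma_j)\Delta_l(\sigma_i',\sigma_j')$. By (A.11),

$$\mathbb E_*\bar L_k\bar L_l=\mathbb E\Lambda_n,\qquad\Lambda_n=I(\sigma,\sigma'\in\Omega)\prod_{i<j}(1+r\kappa_{ij}).$$

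Since $nr\to\lambda$, the logarithm of the product is

$$r\sum_{i<j}\kappa_{ij}-\frac{r^2}2\sum_{i<j}\kappa_{ij}^2+O(n^{-1}).$$

The kernel $\kappa$ has nonzero eigenvalues $\alpha_a\alpha_b$, with centered orthonormal eigenfunctions. The central limit theorem and the law of large numbers give

$$\Lambda_n\Rightarrow\exp\Big(\frac\lambda2\sum_{a,b}\alpha_a\alpha_b(Z_{ab}^2-1)-\frac{\lambda^2}4\Big(\sum_a\alpha_a^2\Big)^2\Big),$$

where the $Z_{ab}$ are independent standard normal variables. This limit does not depend on $(k,l)$.

To pass to expectations, let $\hat\omega$ be the empirical law of the pairs $(\sigma_i,\sigma_i')$. On $\{\sigma,\sigma'\in\Omega\}$, (A.13) gives

$$2\sum_{i<j}\kappa_{ij}\le\frac{4n^2}d\,\mathrm{KL}(\hat\omega\,\|\,\pi\otimes\pi)+n .$$

Since $d\ge10\lambda$, for large $n$ we obtain

$$\Lambda_n^2\le\exp\big(\tfrac n2\,\mathrm{KL}(\hat\omega\,\|\,\pi\otimes\pi)+2\lambda\big).$$

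Agrawal (2020) shows that the empirical law $\hat\omega$ of $n$ independent draws from a law $\omega_0$ on $K$ points satisfies

$$\mathbb E\exp\big(zn\,\mathrm{KL}(\hat\omega\,\|\,\omega_0)\big)\le(1-z)^{-(K-1)},\qquad0\le z<1 .$$

Thus $\Lambda_n$ is bounded in $L_2$, and $\mathbb E_*\bar L_k\bar L_l$ converges to a finite limit that is the same for all $(k,l)$. Hence $\mathbb E_*(\bar L_0-\bar L_1)^2\to0$, which completes the proof. ∎

## References

Abbe, E., Li, S. and Sly, A. (2023). Learning sparse graphons and the generalized Kesten–Stigum threshold. *Ann. Statist.* **51**. arXiv:2006.07695.

Agrawal, R. (2020). Finite-sample concentration of the multinomial in relative entropy. *IEEE Trans. Inform. Theory* **66**. arXiv:1904.02291.

Banks, J., Moore, C., Neeman, J. and Netrapalli, P. (2016). Information-theoretic thresholds for community detection in sparse networks. *Conference on Learning Theory*. arXiv:1607.01760.

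Bhattacharya, B. B., Chatterjee, A. and Janson, S. (2023). Fluctuations of subgraph counts in graphon based random graphs. *Combin. Probab. Comput.* **32** 428–464.

Bickel, P. J. and Chen, A. (2009). A nonparametric view of network models and Newman–Girvan and other modularities. *Proc. Natl. Acad. Sci. USA* **106** 21068–21073.

Bickel, P. J., Chen, A. and Levina, E. (2011). The method of moments and degree distributions for network models. *Ann. Statist.* **39** 2280–2301.

Borgs, C., Chayes, J. T., Cohn, H. and Ganguly, S. (2021). Consistent nonparametric estimation for heavy-tailed sparse graphs. *Ann. Statist.* **49** 1904–1930.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

Bubeck, S., Ding, J., Eldan, R. and Rácz, M. Z. (2016). Testing for high-dimensional geometry in random graphs. *Random Structures Algorithms* **49** 503–532.

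Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

Chatterjee, S., Chatterjee, A., Chakraborty, A. and Bhattacharya, B. B. (2025). Asymptotic normality of subgraph counts in sparse inhomogeneous random graphs. arXiv:2512.12937.

Klopp, O. and Verzelen, N. (2019). Optimal graphon estimation in cut distance. *Probab. Theory Related Fields* **174**. arXiv:1703.05101.

Lovász, L. (2012). *Large Networks and Graph Limits*. Amer. Math. Soc.

Mossel, E., Neeman, J. and Sly, A. (2015). Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields* **162** 431–461.

Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–1981*. École Polytechnique.

Robins, J., Li, L., Tchetgen Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. In *Probability and Statistics: Essays in Honor of David A. Freedman* 335–421. IMS.

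Serfling, R. J. (1980). *Approximation Theorems of Mathematical Statistics*. Wiley.

Zhang, Y. and Xia, D. (2022). Edgeworth expansions for network moments. *Ann. Statist.* **50** 726–753.
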